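\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\s}{\mathfrak{s}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Concordance invariants from higher order covers, modulo four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The correction terms of prime power branched covers define homomorphisms $\delta_{p^n}$ from the smooth knot concordance group to $\Z$. Jabuka proved that for each odd prime $p$ they span a group of infinite rank, and that $\delta_2,\delta_4,\delta_8,\delta_{16}$ are independent. We give a short proof that uses only the residues of these invariants modulo $4$ and computes no Floer homology. It shows that all of the $\delta_{p^n}$, including those with $p=2$, are linearly independent.
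\end{abstract}

\maketitle

\section{Introduction}

Heegaard Floer homology is a rich source of homomorphisms from the smooth knot concordance group $\mathcal C$ to the integers. One construction starts from the correction term $d(Y,\s)\in\mathbb Q$, which Ozsv\'ath and Szab\'o \cite{OS} assign to a rational homology sphere $Y$ with a spin$^c$-structure $\s$. Manolescu and Owens \cite{MO} applied it to the double branched cover of a knot, and Jabuka \cite{J} extended their construction to all covers of prime power order.

\begin{definition}[\cite{J}]
Let $q=p^n$ with $p$ prime and $n\ge1$, and let $Y_q(K)$ be the $q$-fold cyclic cover of $S^3$ branched along a knot $K$. Set
$$\delta_q(K)=2\,d(Y_q(K),\s_0(K)),$$
where $\s_0(K)$ is the spin$^c$-structure which, away from the branch set, is pulled back from $S^3-K$ (see lemma \ref{spin}).
\end{definition}

Our purpose is to give a simple proof of the following theorem.

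\begin{theorem}\label{main}
For every prime power $q$, the invariant $\delta_q$ descends to a homomorphism $\mathcal C\to\Z$. For any distinct prime powers $q_1,\dots,q_k$, the homomorphism
$$\delta_{q_1}\oplus\dots\oplus\delta_{q_k}:\mathcal C\to\Z^k$$
has rank $k$. In particular, $(\delta_{p^n})_{n\ge 1}:\mathcal C\to\Z^\infty$ has infinite rank for every prime $p$, and $\delta_2\oplus\delta_4\oplus\delta_8\oplus\delta_{16}$ has rank $4$.
\end{theorem}

This contains Jabuka's main result \cite[Theorem 1.2]{J}, in which the infinite rank statement is restricted to $p\ne2$. His argument identifies covers of torus knots with surgeries on torus knots, applies a surgery formula for $d$, and determines when $p^{2^n}\pm1$ can be a prime power. For $p=2$ that approach runs into Fermat numbers, so infinite rank is left open in \cite{J}, and the rank $4$ statement rests on machine calculations for plumbed manifolds. To our knowledge, neither infinite rank for $p=2$ nor the independence of the whole family has been proved before.

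The proof below needs none of these tools. It rests on the congruence
\begin{equation}\label{cong}
\delta_q(K)\equiv-\frac12\sum_{\omega^q=1}\sigma_\omega(K)\pmod 4,
\end{equation}
where $\sigma_\omega$ is the Tristram--Levine signature. Among the roots of unity of order at most $N$, the two closest to $1$, other than $1$ itself, are $e^{\pm2\pi i/N}$. For $N\ge3$, changing the signature by $2$ near these two points changes $\delta_N$ by $2$ modulo $4$ and leaves the residues of the earlier $\delta_q$ alone. A parity argument then excludes any linear relation.

The ingredients are not new. For $q=2$, the congruence \eqref{cong} is due to Manolescu and Owens \cite[Section 2]{MO}. For general $q$ it is implicit in \cite[Section 4]{J}, where only its reduction modulo $2$ is used, to prove integrality. Our treatment of $\s_0$ follows Grigsby, Ruberman and Strle \cite[Lemma 2.1]{GRS} and \cite[Section 2]{J}; see also \cite[Section 2]{B}. Knots whose signature function has a single jump, near a prescribed point, were used by Cha and Livingston \cite{CL} to prove that the $\sigma_\omega$ are independent. We write down such knots by an explicit Seifert matrix. What we add is the observation that the residues \eqref{cong} already force the integer valued invariants $\delta_q$ to be independent.

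\subsection{Examples}
The following comparison with known values illustrates \eqref{cong}.

\begin{example}
The right-handed trefoil has $\sigma_{e^{i\theta}}=-2$ for $\pi/3<|\theta|\le\pi$ and $\sigma_{e^{i\theta}}=0$ for $|\theta|<\pi/3$. So its $\delta_q$ is congruent modulo $4$ to the number of integers between $q/6$ and $5q/6$. For $q=2,4,5,7,8,16$ these numbers are $1,3,4,4,5,11$, and the values of $\delta_q$ found in \cite{J} are $1,3,4,0,1,3$.
\end{example}

\subsection{Organization}
Section \ref{sec-spin} constructs $\s_0$, and section \ref{sec-background} states the results that we quote. Theorem \ref{main} is proved in section \ref{sec-independence}. Section \ref{sec-examples}, which the proof does not need, exhibits four knots that separate $\delta_2,\delta_4,\delta_8,\delta_{16}$.

\section{Spin$^c$-structures}\label{sec-spin}

All manifolds are smooth and oriented, and $q$ always denotes a prime power. Recall that spin$^c$-structures form an affine space over $H^2(\,\cdot\,;\Z)$, so that $S^3-K$ has exactly one. Changing a spin-structure by $h\in H^1(\,\cdot\,;\Z_2)$ changes the induced spin$^c$-structure by the Bockstein of $h$, which is zero if $h$ has an integral lift.

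Let $F\subset D^4$ be a compact, connected, properly embedded surface with boundary $K$. Let $X_q(F)$ be the $q$-fold cyclic cover of $D^4$ branched along $F$, so that $\partial X_q(F)=Y_q(K)$. We write $F'$ and $K'$ for the preimages of $F$ and $K$.

\begin{lemma}\label{spin}
There is a unique spin$^c$-structure $\s_0(K)$ on $Y_q(K)$ whose restriction to $Y_q(K)-K'$ is pulled back from $S^3-K$. Moreover:
\begin{enumerate}
\item For every $F$ as above, $\s_0(K)$ is induced by a spin-structure on $X_q(F)$.
\item $\s_0(K_1\#K_2)=\s_0(K_1)\#\s_0(K_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $X=X_q(F)$ and $Y=Y_q(K)$. A loop in $X-F'$ projects to a loop whose linking number with $F$ is divisible by $q$. Dividing this number by $q$ defines a class $u\in H^1(X-F';\Z)$ with value $1$ on a meridian of $F'$.

Pull the spin-structure of $D^4$ back to $X-F'$. Since $F$ is a disk with bands, $X$ is obtained from the exterior of $F'$ by attaching a $2$-handle along a meridian, followed by $3$-handles. If the pulled back spin-structure does not extend over the $2$-handle, change it by $u$ modulo $2$. It then extends, and the induced spin$^c$-structure on $X-F'$ is unchanged. Spin-structures always extend over $3$-handles. Restricting to $Y$ proves the existence of $\s_0(K)$ and, given uniqueness, also (1).

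For uniqueness, consider the exact sequence with integer coefficients
$$H^1(Y-K')\to H^2(Y,Y-K')\to H^2(Y)\to H^2(Y-K').$$
By the Thom isomorphism the second group is $\Z$, and the first map is evaluation on a meridian. The class $u$ shows that this map is onto, so the last map is injective.

For (2), form $K_1\#K_2$ by removing small balls inside tubular neighborhoods of the $K_i$. The summing sphere meets the knot in two points, so it lifts to a sphere that splits $Y_q(K_1\#K_2)$ as $Y_q(K_1)\#Y_q(K_2)$. Write $\s_0(K_1\#K_2)=\s_1\#\s_2$. The exterior $E_i$ of $K_i$ lies in the complement of $K_1\#K_2$, so over $E_i$ the structure $\s_i$ is a pullback. The preimage of $E_i$ is a deformation retract of $Y_q(K_i)-K_i'$, and uniqueness gives $\s_i=\s_0(K_i)$.
\end{proof}

\section{Background material}\label{sec-background}

\subsection{Signatures and branched covers}
If $V$ is a Seifert matrix of $K$ and $|\omega|=1$, then $\sigma_\omega(K)$ is the signature of the Hermitian matrix
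$$H_\omega=(1-\omega)V+(1-\bar\omega)V^T=(1-\omega)(V-\bar\omega V^T).$$
Clearly $\sigma_1=0$ and $\sigma_{\bar\omega}=\sigma_\omega$. If $\omega\ne 1$ has order a power of a prime $p$, then $\sigma_\omega$ is \emph{even}. Indeed, the minimal polynomial of $\bar\omega$ takes the value $p$ at $t=1$, so it does not divide $\det(V-tV^T)$, which takes the value $1$ there. Hence $H_\omega$ is nonsingular, and it has even size.

We use three classical facts.

\begin{theorem}\label{classical}
Let $K$ be a knot and $q$ a prime power.
\begin{enumerate}
\item (Casson--Gordon \cite{CG}) $Y_q(K)$ is a rational homology sphere. If $F$ is a slice disk for $K$, then $X_q(F)$ is a rational homology ball.
\item (Viro \cite{V}, Kauffman \cite{K}) If $F$ is a Seifert surface for $K$ pushed into $D^4$, then $X_q(F)$ has signature $\sum_{\omega^q=1}\sigma_\omega(K)$.
\item (Seifert \cite{S}) Every integer matrix $V$ with $V-V^T=\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$ is a Seifert matrix of some knot.
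\end{enumerate}
\end{theorem}

\subsection{Heegaard Floer correction terms}
From Floer theory we need only the following formal properties.

\begin{theorem}[Ozsv\'ath--Szab\'o {\cite[Theorem 1.2]{OS}}]\label{dprops}
Correction terms of spin$^c$ rational homology spheres satisfy:
\begin{enumerate}
\item $d(Y_1\#Y_2,\s_1\#\s_2)=d(Y_1,\s_1)+d(Y_2,\s_2)$.
\item $d(Y,\s)=0$ if $Y$ bounds a rational homology ball over which $\s$ extends.
\item $d(Y,\s)\equiv-\sigma(X)/4\pmod 2$ if $Y$ bounds a compact $4$-manifold $X$ and $\s$ is induced by a spin-structure on $X$.
\end{enumerate}
\end{theorem}

\section{Linear independence}\label{sec-independence}

\begin{proposition}\label{hom}
The invariant $\delta_q$ satisfies \eqref{cong} and descends to a homomorphism $\mathcal C\to\Z$.
\end{proposition}

\begin{proof}
Apply lemma \ref{spin}(1) to a pushed-in Seifert surface. Theorems \ref{dprops}(3) and \ref{classical}(2) then give \eqref{cong}. The signatures in \eqref{cong} are even, so $\delta_q(K)$ is an integer.

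Next apply lemma \ref{spin}(1) to a slice disk. Theorems \ref{classical}(1) and \ref{dprops}(2) show that $\delta_q$ vanishes on slice knots. By lemma \ref{spin}(2) and theorem \ref{dprops}(1), it is additive under connected sum. Thus it descends to $\mathcal C$.
\end{proof}

\begin{lemma}\label{step}
For every integer $N\ge2$ there is a knot $K_N$ with
$$\sigma_{e^{i\theta}}(K_N)=\begin{cases}0&\text{if }\ |\theta|\le 2\pi/(N+1),\\ 2&\text{if }\ 2\pi/N\le|\theta|\le\pi.\end{cases}$$
\end{lemma}

\begin{proof}
For integers $a,b$, theorem \ref{classical}(3) provides a knot $K(a,b)$ with the $4\times4$ Seifert matrix
$$V=\begin{pmatrix}I&I\\0&B\end{pmatrix},\qquad B=\begin{pmatrix}-a&b\\b&0\end{pmatrix}.$$
Let $\omega\neq1$ and put $x=|1-\omega|^2=2-\omega-\bar\omega>0$. Completing the square twice gives congruences of Hermitian matrices
$$H_\omega=\begin{pmatrix}xI&(1-\omega)I\\(1-\bar\omega)I&xB\end{pmatrix}
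\sim xI\oplus(xB-I)\sim \operatorname{diag}(x,\,x,\,-1,\,b^2x^2-ax-1).$$
Therefore
\begin{equation}\label{sig}
\sigma_\omega(K(a,b))=1+\sgn\left(b^2x-\frac1x-a\right).
\end{equation}
For $\omega=e^{i\theta}$, both $x$ and $b^2x-1/x$ are strictly increasing functions of $|\theta|\in(0,\pi]$. Choose $b$ so large that the values of $b^2x-1/x$ at $\theta=2\pi/(N+1)$ and at $\theta=2\pi/N$ differ by more than $1$. Choose an integer $a$ strictly between these values, and set $K_N=K(a,b)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
The first claim is proposition \ref{hom}. If the rank claim fails, there is a finite nontrivial relation
$$\sum_q\lambda_q\,\delta_q=0$$
on $\mathcal C$ with integer coefficients. After dividing by a power of $2$, we may assume that some $\lambda_q$ is odd. Let $N$ be the largest prime power with $\lambda_N$ odd.

If $N=2$, then $\lambda_2$ is the only odd coefficient, so $\delta_2$ is even on every knot. But $\delta_2(K_2)\equiv-1\pmod 4$ by \eqref{cong}, a contradiction.

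If $N\ge3$, let $J=[K_{N-1}]-[K_N]\in\mathcal C$ and $h(\theta)=\sigma_{e^{i\theta}}(K_N)-\sigma_{e^{i\theta}}(K_{N-1})$. By lemma \ref{step},
$$h(2\pi/N)=2,\qquad h(\theta)=0\quad\text{for }\ 2\pi/(N-1)\le\theta\le\pi.$$
In particular $h(0)=h(\pi)=0$, so pairing conjugate roots of unity in \eqref{cong} gives
$$\delta_q(J)\equiv\sum_{0<j<q/2}h(2\pi j/q)\pmod 4.$$
For any prime power $q$, all terms of this sum are even. If $q<N$, they all vanish. If $q=N$, the first term is $2$ and the others vanish, because $4\pi/N\ge2\pi/(N-1)$.

Now evaluate the relation on $J$. For $q>N$ both $\lambda_q$ and $\delta_q(J)$ are even, and for $q<N$ the number $\delta_q(J)$ is divisible by $4$. Hence
$$0=\sum_q\lambda_q\,\delta_q(J)\equiv\lambda_N\,\delta_N(J)\equiv2\pmod 4,$$
again a contradiction.
\end{proof}

\begin{remark}
The argument does not determine the values of $\delta_q$. It also says nothing about independence on algebraically slice knots, where all the residues \eqref{cong} vanish.
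\end{remark}

\section{Examples -- The first four powers of two}\label{sec-examples}

By \eqref{cong} and \eqref{sig}, $-\delta_q(K(a,1))$ is congruent modulo $4$ to the number $c_q$ of $q$-th roots of unity at which $x=|1-\omega|^2$ exceeds the positive root of $x^2-ax-1$. For $a=3,0,-2,-7$ this root is approximately $3.303$, $1$, $0.414$, $0.140$. At $\omega=e^{2\pi ij/16}$ with $j=1,\dots,8$, the values of $x$ are approximately
$$0.152,\quad 0.586,\quad 1.235,\quad 2,\quad 2.765,\quad 3.414,\quad 3.848,\quad 4.$$
Counting gives the following table.

\begin{center}
\begin{tabular}{|c||c|c|c|c|}\hline
 & $c_2$ & $c_4$ & $c_8$ & $c_{16}$\\ \hline\hline
$K(3,1)$ & $1$ & $1$ & $3$ & $5$\\ \hline
$K(0,1)$ & $1$ & $3$ & $5$ & $11$\\ \hline
$K(-2,1)$ & $1$ & $3$ & $7$ & $13$\\ \hline
$K(-7,1)$ & $1$ & $3$ & $7$ & $15$\\ \hline
\end{tabular}
\end{center}
\vskip2mm

The differences of consecutive rows are $(0,2,2,6)$, $(0,0,2,2)$ and $(0,0,0,2)$. Take the same differences in the matrix of actual values of $\delta_2,\delta_4,\delta_8,\delta_{16}$ and halve them. Together with the first row, they form an integer matrix that is unitriangular modulo $2$. So on these four knots the matrix of values has determinant $8$ times an odd number, and in particular it has rank $4$.

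\end{document}
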